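\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\Div}{\operatorname{div}}
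\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\interior}{\operatorname{int}}

\title[Free boundary $G$-invariant minimal hypersurfaces of large area]{Free Boundary $G$-Invariant Minimal Hypersurfaces of Arbitrarily Large Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act isometrically, with cohomogeneity at least $3$, on a compact Riemannian manifold $M^{n+1}$ with boundary, $3\le n+1\le 7$. The equivariant min-max theory of T.~Wang produces one smooth almost properly embedded $G$-invariant free boundary minimal hypersurface in $M$. Under the same hypotheses we obtain $G$-connected ones of arbitrarily large area. No genericity, curvature or convexity assumption is needed. If a boundary component is mean convex and not minimal, the hypersurfaces can moreover be required to have free boundary on it.
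\end{abstract}
\maketitle

\section{Introduction}

The min-max method of Almgren \cite{Alm}, Pitts \cite{Pitts} and Schoen--Simon \cite{SS} gives a smooth embedded minimal hypersurface in each closed manifold of dimension between $3$ and $7$, and by Marques--Neves \cite{MN} and Song \cite{Song} there are infinitely many. An infinite family may consist of congruent copies of one hypersurface, so it is a finer problem to find connected examples of arbitrarily large area. Chodosh--Mantoulidis \cite{CM} did this for bumpy metrics, using Zhou's multiplicity one theorem \cite{Zhou}. Stevens--Sun \cite{StS} did it for all closed manifolds except those containing a Cantor-like family of stable minimal hypersurfaces.

For manifolds with boundary, Li--Zhou \cite{LZ} constructed a free boundary minimal hypersurface with no convexity assumption. It is \emph{almost properly} embedded, that is, its interior may touch $\partial M$. Z.~Wang \cite{ZW} found infinitely many, and Sun--Wang--Zhou \cite{SWZ} proved generic multiplicity one. In the presence of a compact Lie group $G$ of isometries, T.~Wang \cite[Theorem 1.2]{W} showed that one $G$-invariant solution exists when ${\rm Cohom}(G)\ge3$. He obtained infinitely many when ${\rm Ric}\ge0$ and $\partial M$ is strictly convex \cite[Corollary 1.4]{W}, and for generic invariant metrics \cite{Wden}. For closed $G$-manifolds, infinite existence is due to X.~Li and T.~Wang \cite{LW}, and generic multiplicity one to T.~Wang \cite{Wmult}. Call a set \emph{$G$-connected} if $G$ permutes its components transitively. We consider the following question.

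\begin{question}
Does the equivariant free boundary problem have $G$-connected solutions of arbitrarily large area, whatever the metric and the shape of the boundary?
\end{question}

The answer is yes, under exactly the hypotheses of \cite[Theorem 1.2]{W}.

\begin{theorem}\label{T:main}
Let $M^{n+1}$, $2\le n\le6$, be a smooth compact connected Riemannian manifold with boundary, and let a compact Lie group $G$ act on it by isometries with ${\rm Cohom}(G)\ge3$. For every $\Lambda>0$ there is a compact hypersurface $\Sigma\subset M$, with possibly empty boundary $\partial\Sigma\subset\partial M$, such that
\begin{itemize}
\item[(i)] $\Sigma$ is $G$-invariant and $G$-connected;
\item[(ii)] $\Sigma$ is smoothly embedded up to its boundary;
\item[(iii)] $\Sigma$ is minimal and meets $\partial M$ orthogonally along $\partial\Sigma$;
\item[(iv)] the area of $\Sigma$, counted without multiplicity, exceeds $\Lambda$.
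\end{itemize}
\end{theorem}

The assumption on the cohomogeneity cannot be weakened. If $S^1$ acts on the second factor of the flat $\mathbb B^2\times S^1$, the only invariant solutions are the products of a diameter with $S^1$. Under a mild condition on one boundary component, the words ``possibly empty'' can be removed.

\begin{theorem}\label{T:bdry}
In Theorem \ref{T:main}, let $B$ be a component of $\partial M$ whose mean curvature is nonnegative and not identically zero. Then $\Sigma$ can be chosen with $\partial\Sigma\cap B\neq\emptyset$. If every component of $\partial M$ is of this kind, $\Sigma$ is properly embedded.
\end{theorem}

In Euclidean space $n\,{\rm Area}(\Sigma)=\int_{\partial\Sigma}\langle x,\eta\rangle$, where $\eta$ is the outward conormal. Theorem \ref{T:main} therefore has the following consequence, which applies for instance to the unit ball.

\begin{corollary}
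Let $3\le n+1\le7$ and let $G\subset O(n+1)$ be a closed subgroup of cohomogeneity at least $3$. Every smooth compact $G$-invariant domain in $\R^{n+1}$ contains $G$-connected invariant free boundary minimal hypersurfaces whose areas and boundary volumes tend to infinity.
\end{corollary}

We do not obtain properness or nonempty boundary for arbitrary $\partial M$, and we do not treat $n+1\ge8$.

The proof assumes that all $G$-connected solutions have bounded area, and finds one of two configurations. The first is a \emph{core}, a region with a weak Frankel property. It is excluded by the strategy of \cite{Song,StS}, with cylindrical ends as in \cite{Song,ZW,LW}. This needs control of multiplicity, which is not available in the equivariant free boundary setting. We obtain what is needed from Zhou's idea of prescribing the mean curvature \cite{Zhou}. Our prescribing function is supported in a few thin tubes, so no new regularity theory is required.

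The second configuration is a \emph{degenerate top}, where stable hypersurfaces accumulate at a local maximum of area. This is the analogue of the case left open in \cite{StS}, and here the limit may in addition touch $\partial M$. We isolate a region in which the top exceeds the boundary area $a$ by a small amount $\ga$. A flux inequality, which also controls the pull of $\partial M$ near the touching set, shows that the areas of solutions in this region are almost quantized. Yomdin's quantitative Sard theorem \cite{Yom} then makes the $k$-th width at least $ka+ck\ga^{1+\theta}$ for $k\approx\ga^{-3/4}$ and a small $\theta>0$. Opening a hole through many sheets at once, in the spirit of the catenoid estimate \cite{KMN}, makes it at most $ka+C\ga^{1/2}$.

\subsection{Outline}
Section \ref{S:pre} collects notation and the local theory of stable hypersurfaces. Section \ref{S:am} recalls almost minimizing pairs and their regularity. Section \ref{S:mm} contains the min-max construction and the multiplicity theorem, and Section \ref{S:cell} localizes them. Section \ref{S:str} produces a core or a degenerate top, and Section \ref{S:proof} excludes both. Three technical lemmas are proved in the appendices.

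\section{Preliminary}\label{S:pre}

\subsection{Basic notations}
Throughout, $N^{n+1}$ is a compact $G$-connected Riemannian $G$-manifold with boundary, with $2\le n\le 6$ and cohomogeneity at least $3$. It lies in a closed $G$-manifold $\widetilde N$ of the same dimension \cite[Appendix A]{W}. A \emph{tube} is a geodesic tube about an interior orbit or a Fermi half-tube about a boundary orbit \cite[Appendix B]{W}. An \emph{annulus} is the region between two concentric tubes. Orbits have dimension at most $n-2$, so finitely many of them have zero capacity in a hypersurface and do not disconnect it.

An \emph{FBMH} is a compact hypersurface $\Ga\subset N$ satisfying (i)--(iii) of Theorem \ref{T:main}. In particular it is invariant and $G$-connected. Both its area and its varifold are written $|\Ga|$. It is \emph{stable} if the second variation form \cite[Section 2.2]{W} is nonnegative on all functions on $\Ga$, and \emph{unstable} otherwise. We write $P(E)$ for the perimeter of $E$ in $\interior N$. We use the following standard facts, in which $h$ is a smooth invariant function supported in $\interior N$.

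\begin{itemize}
\item[(F1)] Varifolds that are stationary with free boundary satisfy the monotonicity formula. Their supports cannot touch from inside a strictly mean convex domain whose relative boundary is orthogonal to $\partial N$, such as a thin tube \cite{LZ,LZmax,W}.
\item[(F2)] Locally stable almost properly embedded free boundary minimal hypersurfaces of bounded area have locally bounded curvature, and subconverge smoothly with multiplicity \cite{GLZ}, \cite[Theorem 2.13]{LZ}. In the interior the same holds for stable critical boundaries of $P(E)+\int_Eh$ \cite{ZZ}. The bounds are uniform when the metric and $h$ converge smoothly.
\item[(F3)] A local minimizer of $P(E)+\int_Eh$ has smooth, properly embedded boundary orthogonal to $\partial N$ \cite{Gr,ZZ}. An invariant set that minimizes in a tube among invariant competitors minimizes among all competitors, because the union of all minimizers is an invariant minimizer.
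\end{itemize}

\subsection{Slabs}
A \emph{slab} is an equivariant local diffeomorphism $\Sigma\times I\to\widetilde N$, with $\Sigma$ compact and $G$-connected, which sends $\partial\Sigma\times I$ into $\partial N$ and in which the metric is $g_s+\phi(x,s)^2ds^2$. Its \emph{leaves} $\Sigma\times\{s\}$ have area $A(s)$, and $\sH=\partial_s\log dv_{g_s}$ is $\phi$ times their mean curvature. For a hyperplane $S$ with unit normal $\nu$ put $e=1-\langle\nu,\partial_s/\phi\rangle^2$. The Lie derivative of the metric along $\partial_s$ has no mixed terms, so
\begin{equation}\label{E:div}
\Div_S(\psi(s)\partial_s)=\psi'e+\psi\,(\sH+O(e)).
\end{equation}

\begin{lemma}\label{L:flux}
Let $\Ga$ be the part of an FBMH lying in a slab, with outward conormal $\eta$.
\begin{itemize}
\item[(i)] Where $\sH>0$, the function $s|_\Ga$ has no local maximum at an interior point, nor at a boundary point with $\langle\partial_s,\eta\rangle\le0$.
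\item[(ii)] Let $\chi(s)\ge0$ be Lipschitz, nonincreasing and compactly supported on $\Ga$, and suppose $\langle\partial_s,\eta\rangle\ge0$ on $\partial\Ga\cap\spt\chi$. Then
\[
\int_\Ga|\chi'|e+\int_{\partial\Ga}\chi\langle\partial_s,\eta\rangle\le C\int_\Ga\chi|\sH| .
\]
Here $C$ depends only on the constant in \eqref{E:div} and the range of $s$ on $\Ga$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\Delta_\Ga s=\phi^{-2}\sH+O(|\nabla^\Ga s|)$, so (i) follows from the maximum principle and the Hopf lemma. For (ii), integrate \eqref{E:div} with $\psi=\exp(-Ks)\chi$ and $K$ large.
\end{proof}

\subsection{Stable hypersurfaces and their sides}
A \emph{side} of an FBMH $\Ga$ is a $G$-component $\si$ of its unit normal bundle. There are two sides if $\Ga$ has an invariant unit normal. Otherwise there is one, and we call $\Ga$ \emph{one-sided}. The \emph{side area} $|\si|$ is $|\Ga|$ or $2|\Ga|$ accordingly. A \emph{collar} of $\si$ is a slab $\si\times[0,\de)\to N$, injective for $s>0$, which starts at $\Ga$ in the direction $\si$. We call $\si$
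\begin{itemize}
\item \emph{contracting} if it has a collar with $\sH>0$ for $s>0$;
\item \emph{expanding} if it has a collar with $\sH<0$ for $s>0$;
\item \emph{touching} if it contains an outward normal of $\partial N$;
\item \emph{descending} if it is expanding or touching.
\end{itemize}
By the maximum principle the first three cases are mutually exclusive, and a slab on which $\sH\neq0$ contains no FBMH.

\begin{lemma}\label{L:chart}
Each side $\si$ of a stable FBMH has a slab $\si\times(-\de,\de)$, called its \emph{chart}, in which $\sH$ is $A'(s)$ times a smooth positive function. Every sufficiently small invariant free boundary minimal graph over $\si$ is a leaf. If $\si$ is not touching, then it is contracting, expanding, or a limit of stable minimal leaves with $s>0$.
\end{lemma}
\begin{proof}
Let $f>0$ be the first eigenfunction. Look for an invariant graph $u$, orthogonal to $\partial N$ along its boundary, with mean curvature $\mu f$ and $\int uf=s$. Since $0\le\lambda_1<\lambda_2$ on invariant functions, the linearization in $(u,\mu)$ is invertible. So there is a unique small solution $(u_s,\mu(s))$, and $\partial_su_s>0$. Orthogonal trajectories give the slab. Differentiating in $s$ shows that a minimal leaf is stable exactly when $A''\ge0$. Finally, between two zeros of $A'$ at which $A''<0$ there is one at which $A''\ge0$.
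\end{proof}

Two FBMHs \emph{cross} if they meet and are distinct. By the strong maximum principle and the Hopf lemma they then intersect transversally somewhere, so crossing is an open condition.

\begin{lemma}\label{L:cpt}
The stable FBMHs of area at most $\Lambda$ form a compact set in the Hausdorff distance. Those close to a given one are leaves of its charts, and the side area is continuous. There is $\ep>0$ such that, within this set, if $\Ga$ crosses $\Ga'$ then so does every member $\ep$-close to $\Ga$.
\end{lemma}
\begin{proof}
By (F2) a sequence subconverges smoothly, with multiplicity, to a stable FBMH. The outermost sheet over a side is an invariant graph. By $G$-connectedness it is the whole hypersurface, which is therefore a leaf. Distinct leaves are disjoint, so not crossing is also an open condition. Compactness gives $\ep$.
\end{proof}

\section{Almost minimizing pairs with free boundary}\label{S:am}

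Let $\cC$ be the space of invariant Caccioppoli sets in $N$ with the $L^1$ distance. Identify $E\in\cC$ with $(E,|\partial E|)$, where $|\partial E|$ is the varifold of the reduced boundary in $\interior N$. Let $\bd$ be the sum of the $L^1$ distance and the varifold $\mathbf F$-distance. A \emph{pair} $z=(E,V)$ is a $\bd$-limit of elements of $\cC$. Pairs of bounded mass form a compact set. The next lemma is proved in Appendix \ref{A:conv}.

\begin{lemma}\label{L:conv}
For each $E$, the set of $V$ such that $(E,V)$ is a pair is convex.
\end{lemma}

With $h$ as above, put $F(z)=\|V\|(N)+\int_Eh$. A pair is \emph{stationary} if the first variation of $F$ vanishes along vector fields tangent to $\partial N$. By averaging, it suffices to test invariant fields.

\begin{definition}
Let $U\subset N$ be open and invariant. An \emph{$(\ep,\de)$-deformation} of $E_0\in\cC$ in $U$ is a chain $E_0,\dots,E_q\in\cC$ with
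\[
E_i\triangle E_0\subset U,\qquad \vol(E_i\triangle E_{i-1})<\de,\qquad F(E_i)\le F(E_0)+\de,
\]
and $F(E_q)<F(E_0)-\ep$. A pair $z$ is \emph{almost minimizing} in $U$ if for each $\ep>0$ there are $\de>0$ and $E_0$ with $\bd(E_0,z)<\ep$ that has no $(\ep,\de)$-deformation in $U$.
\end{definition}

Such a pair is stationary in $U$, since otherwise a flow would provide deformations.

\begin{proposition}\label{P:rep}
Let $z$ be almost minimizing in $U$, and let $K\subset U$ be compact and invariant. There is a pair $z^*$, almost minimizing in $U$, which equals $z$ outside $K$ and has $F(z^*)=F(z)$. In the relative interior of $K$ it is a locally smooth limit, with multiplicity, of smooth stable critical boundaries of $F$.
\end{proposition}
\begin{proof}
This is the construction of \cite[Section 5.1]{W} and \cite{ZZ}. Take $E_i\to z$ with no $(\ep_i,\de_i)$-deformation, where $\ep_i\to0$. Minimize $F$ over the endpoints of chains from $E_i$ that satisfy the three displayed conditions with $K$ in place of $U$. The minimizer $E_i^*$ has $F(E_i)-\ep_i\le F(E_i^*)\le F(E_i)$ and no $(\ep_i,\de_i)$-deformation in $U$. It minimizes under invariant changes of small volume in $K$. Its boundary is thus smooth there by (F3), and it is stable because first eigenfunctions are invariant. Now apply (F2).
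\end{proof}

\begin{definition}
A pair has the \emph{replacement property} in $U$ if it belongs to a class of pairs with the following features. Each member $(E,V)$ is stationary for area in $U$. For each compact invariant $K\subset U$ there is a member $(E^*,V^*)$ of the same mass, equal to $(E,V)$ outside $K$, such that in the relative interior of $K$ the varifold $V^*$ is a smooth, locally stable, almost properly embedded free boundary minimal hypersurface with integer multiplicity, and in $\interior N$ this multiplicity is odd exactly on $\partial E^*$.
\end{definition}

By Proposition \ref{P:rep}, a pair almost minimizing in $U$ has this property if $h=0$ on $U$.

\begin{theorem}[{\cite[Section 5]{W}}]\label{T:reg}
Let $(E,V)$ be stationary for area in $U$, and have the replacement property in all sufficiently small annuli about each orbit of $U$. Then in $U$ the varifold $V$ is a smooth almost properly embedded free boundary minimal hypersurface with locally constant integer multiplicity.
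\end{theorem}

This is \cite[Theorem 5.2]{W}, where it is phrased for almost minimizing varifolds and $U=N$. The proof there is local, and uses almost minimality only through the replacements of \cite[Proposition 5.3(i)--(iii), Lemma 5.5]{W}. See also \cite{Wind,Wden}.

\begin{lemma}\label{L:rep}
\begin{itemize}
\item[(i)] A pair with the replacement property in $U$ equals its replacement in any thin closed tube in $U$. Hence it satisfies the curvature bounds of {\rm (F2)} in $U$, and its multiplicity in $U\cap\interior N$ is odd exactly on $\partial E$.
\item[(ii)] Let $z_j\to z$. Suppose that the $z_j$ have the replacement property in $U$ for metrics $g_j\to g$, or that they are almost minimizing in $U$ for $h_j=t_jh$ with $t_j\to0$. Then $z$ has the replacement property in $U$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Both varifolds are smooth in $U$ by Theorem \ref{T:reg}, and by (F1) neither has a component inside the tube. They agree by unique continuation, and then the sets agree too. (ii) By (F2), limits of replacements are replacements. So the class of all such limits has the required features.
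\end{proof}

\section{The equivariant min-max construction}\label{S:mm}

We use a discrete form of the volume spectrum that requires no interpolation theorem.

\subsection{Widths}
A sequence of maps $f_i:X_i\to\cC$ on compact polyhedra, with bounded perimeters, is \emph{fine} if there are $\de_i\to0$ such that each point of $X_i$ has a neighborhood whose image has $L^1$-diameter at most $\de_i$. It is \emph{strongly fine} if the same holds for $\bd$. No continuity is required.

\begin{definition}
A \emph{$k$-sweepout} is a map $f:X\to\cC$ with $f(-x)=N\setminus f(x)$. Here $X$ is a compact $k$-dimensional polyhedron with a free simplicial involution whose class $\lambda\in H^1(X/\pm;\mZ_2)$ satisfies $\lambda^k\ne0$. The \emph{width} $\omega_k(N)$ is the infimum of $\limsup_i\sup_{X_i}P(f_i)$ over fine sequences of $k$-sweepouts.
\end{definition}

The infimum is attained, by a diagonal argument. A domain of higher dimension with $\lambda^k\neq0$ can be replaced by its $k$-skeleton. The widths are nondecreasing in $k$, monotone under inclusion of domains, and continuous under uniform convergence of metrics. Put $u_E=2\cdot 1_E-1$.

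\begin{lemma}\label{L:cut}
Given a fine sequence of $(k+m)$-sweepouts and bounded functions $\zeta_1,\dots,\zeta_m$, there are symmetric subpolyhedra $Z_i\subset X_i$ on which $\lambda^k\neq0$ and $\int\zeta_\alpha u_{f_i}\to0$ uniformly. If $m=1$, then $Z_i=Y_i\cap-Y_i$ for a subpolyhedron $Y_i$ with $Y_i\cup-Y_i=X_i$.
\end{lemma}
\begin{proof}
Interpolate the odd function $\int\zeta_1u_{f_i}$ linearly on a fine triangulation. Let $Y_i$ be the set where the interpolant is nonnegative, and $Z_i$ its zero set. The double cover is trivial off $Z_i$, so $\lambda^{k+m-1}\ne0$ on $Z_i$. Now repeat with $\zeta_2,\dots,\zeta_m$.
\end{proof}

\begin{lemma}\label{L:growth}
We have $\omega_k\to\infty$. For $k\ge1$ there is a continuous $k$-sweepout $S^k\to\cC$ with $P\le Ck^{1/3}$.
\end{lemma}
\begin{proof}
The set $\{P\le\Lambda\}$ is compact, so finitely many functions $E\mapsto\int\zeta_\alpha u_E$ have no common zero on it. Lemma \ref{L:cut} gives the first assertion.

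For the second we use the usual polynomial sweepouts. Partition $N$ into finitely many invariant Caccioppoli sets, each relatively compact in a tube $G\times_HB$ of $\widetilde N$. The slice representation has cohomogeneity at least $3$, so it has three algebraically independent invariant polynomials. It therefore has a $(k+1)$-dimensional space of invariant polynomials $p$ of degree at most $Ck^{1/3}$. Use the sets $\{p>0\}$ on each piece, and apply Crofton's formula.
\end{proof}

\begin{lemma}\label{L:lift}
A fine sequence of $k$-sweepouts can be replaced by a strongly fine one on the same domains, without increasing $\limsup_i\sup P$ or $\limsup_i\sup F$ on finitely many given sequences of subpolyhedra.
\end{lemma}
\begin{proof}
Triangulate finely and compatibly with the subpolyhedra. If $x=\sum t_vv$ lies in an open simplex with a vertex $v_0$, consider $(f_i(v_0),\sum t_v|\partial f_i(v)|)$. By compactness and Lemma \ref{L:conv}, this is within $o(1)$ of an element of $\cC$, uniformly in $x$. Choose such elements compatibly with the involution.
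\end{proof}

\subsection{Existence of almost minimizing pairs}
Fix a background distance on $N/G$ and put $c_k=9^{2k+1}+1$. A family of $c_k$ open invariant sets is \emph{admissible} if $\dist(U,U')>\min\{\diam U,\diam U'\}$ in $N/G$ for any two of its members. A pair is \emph{good} if it is stationary, and almost minimizing in some member of each admissible family. The next proposition is a version of the tightening and combinatorial arguments of Pitts \cite{Pitts}.

\begin{proposition}\label{P:def}
Let $f_i:X_i\to\cC$ be strongly fine with $\dim X_i\le k$, and let $Z_i\subset X_i$ satisfy $\limsup_i\sup_{Z_i}F(f_i)\le L$. Suppose that no good pair with $F=L$ is a subsequential limit of points of $f_i(Z_i)$. Then for each $\ep_0>0$ there is a fine sequence $f_i^*:X_i\to\cC$ such that
\[
F(f_i^*)\le F(f_i)+o(1),\qquad f_i^*=f_i\ \text{ where }F(f_i)\le L-\ep_0,\qquad\limsup_i\sup_{Z_i}F(f^*_i)<L.
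\]
If $h=0$ and the $f_i$ are sweepouts, the $f_i^*$ can be taken to be sweepouts.
\end{proposition}
\begin{proof}
In the last case, all the choices below are made on $X_i/\pm$.

The first variation along a fixed vector field is continuous in $z$. As in \cite[Section 4.5]{W}, a partition of unity gives a continuous map $\Psi$ on pairs of bounded mass, which moves each pair by an equivariant diffeomorphism. It fixes $z$ if $z$ is stationary or $F(z)\le L-\ep_0$, and it strictly decreases $F$ otherwise. Replace $f_i$ by $\Psi\circ f_i$. The limit points of $f_i(Z_i)$ with $F=L$ now form a compact set of stationary pairs, none of them good.

By compactness there are $\ep>0$, $0<\ep_1<\ep_0/2$ and finitely many admissible families with the following property. If $i$ is large, $x\in Z_i$ and $F(f_i(x))\ge L-\ep_1$, then for one of these families, $f_i(x)$ has an $(\ep,1/i)$-deformation in every member. Fix $t_0>0$ such that the families stay admissible when each $U$ is replaced by its $t_0$-neighborhood $U^{t_0}$.

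Embed the parameter space in $\R^{2k+1}$. Take a maximal $\varrho$-separated set $\{x_\alpha\}$ among the points $x$ just described, with $\varrho$ so small that $f_i$ has $\bd$-oscillation $o(1)$ on each ball $B_\alpha=B(x_\alpha,2\varrho)$. Each $B_\alpha$ meets fewer than $c_k$ others.

We select $U_\alpha$ from the family of $x_\alpha$ so that $U_\alpha^{t_0}\cap U_\beta^{t_0}=\emptyset$ whenever distinct balls $B_\alpha,B_\beta$ meet. To do so, repeatedly assign an enlarged set of least diameter among those still available to unassigned indices, and delete the sets meeting it from the families of neighboring indices. By admissibility, each step deletes at most one set from each family.

Let $E^\alpha_0,\dots,E^\alpha_{q_\alpha}$ be the deformation of $f_i(x_\alpha)$ in $U_\alpha$. Let $\tau_\alpha$ be a continuous function with values in $[0,1]$, equal to $1$ on $B(x_\alpha,\varrho)$ and to $0$ off $B_\alpha$. For each $\alpha$ with $x\in B_\alpha$, replace $f_i(x)$ inside $U_\alpha^t$ by $E^\alpha_{\lfloor q_\alpha\tau_\alpha(x)\rfloor}$. Call the result $f_i^*(x)$. Since $\bd(f_i(x),f_i(x_\alpha))=o(1)$, averaging over $t\in(0,t_0)$ and using the coarea formula lets us choose each $t$ so that
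\[
F(f_i^*(x))\le F(f_i(x))+\sum_\alpha\Big(F\big(E^\alpha_{\lfloor q_\alpha\tau_\alpha(x)\rfloor}\big)-F(E_0^\alpha)\Big)+o(1).
\]
There are at most $c_k$ terms, each at most $1/i$. One of them is below $-\ep$ if $x\in Z_i$ and $F(f_i(x))\ge L-\ep_1$. Locally each index changes by at most one, so $f_i^*$ is fine.
\end{proof}

Let $\cK_k(g)$ be the set of pairs of mass $\omega_k(N,g)$ that are stationary for area and have the replacement property in some member of each admissible family.

\begin{theorem}\label{T:K}
The set $\cK_k(g)$ is nonempty. For each $(E,V)\in\cK_k(g)$ we have $V=\sum m_i|\Ga_i|$ with disjoint FBMHs $\Ga_i$, and $m_i$ is even if $\Ga_i$ is one-sided. If $g_j\to g$, any $z_j\in\cK_k(g_j)$ subconverge to a member of $\cK_k(g)$, smoothly away from finitely many orbits.
\end{theorem}
\begin{proof}
Lemma \ref{L:lift} and Proposition \ref{P:def}, with $h=0$ and $Z_i=X_i$, give a good pair of mass $\omega_k$. Concentric annuli of very different sizes form admissible families, so Theorem \ref{T:reg} applies to every member of $\cK_k$. A component of odd multiplicity lies in $\partial N$ or is part of the boundary of the invariant set $E$. In either case it has an invariant normal. Limits belong to $\cK_k(g)$ by Lemma \ref{L:rep}(ii). Thin tubes about $c_k$ distinct orbits are admissible. So by Lemma \ref{L:rep}(i), along a subsequence the curvature blows up at fewer than $c_k$ orbits.
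\end{proof}

\subsection{Multiplicity}
The following equivariant version of a theorem of \cite{SWZ} is proved in Appendix \ref{A:gen}.

\begin{lemma}\label{L:gen}
For a $C^\infty$-dense set of invariant metrics, every FBMH is properly embedded and has no nonzero invariant Jacobi field.
\end{lemma}

\begin{theorem}\label{T:mult}
For every invariant metric $g$, some member of $\cK_k(g)$ has a varifold that is not of the form $m|\Ga|$ with $m\ge2$ and $\Ga$ an unstable FBMH.
\end{theorem}
\begin{proof}
Suppose all members are of this form. We use the following observation twice.

\smallskip
$(*)$ \emph{Let free boundary minimal hypersurfaces with multiplicity converge smoothly to $m|\Ga|$ near a compact $G$-connected domain $D\subset\Ga$, where $D$ is unstable for functions vanishing on its relative boundary. Then their $m$ sheets over $D$ eventually coincide.}
\smallskip

Otherwise the difference between the extreme sheets, normalized by the Harnack inequality, converges to a positive solution of the Jacobi equation with its boundary condition. This would make $D$ stable.

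\emph{Step 1: we may assume that $\cK_k$ is finite and its hypersurfaces are properly embedded.}
Let $z_j\in\cK_k(g_j)$ converge to $(E,m|\Ga|)\in\cK_k(g)$. After thin tubes about the exceptional orbits are removed, $\Ga$ is still unstable. By $(*)$ and (F1), for large $j$ the varifold of $z_j$ is $m|\Ga_j|$, where $\Ga_j$ is an unstable FBMH and $|\Ga_j|\to|\Ga|$ as varifolds. So our supposition persists for nearby metrics, and we may take $g$ as in Lemma \ref{L:gen}. For $g_j=g$, the convergence $\Ga_j\to\Ga$ is then smooth by Allard's theorem and \cite{GJ}. As there are no invariant Jacobi fields, $\Ga_j=\Ga$ for large $j$. Thus $\cK_k$ is finite.

\emph{Step 2: a perturbed problem.}
On each hypersurface in $\cK_k$ choose $c_k$ orbits in $\interior N$, all distinct. Let $B_\alpha$ be the tubes of radius $r$ about them. Take $r$ so small that the tubes $4B_\alpha$ satisfy the separation condition of admissibility, and so that each hypersurface meets only the $4B_\alpha$ centered on it and is unstable outside $\bigcup2B_\alpha$. Fix a smooth invariant $h_0\ge0$ with $\{h_0>0\}=\bigcup B_\alpha$, and let $F_t$ be the functional with $h=th_0$. Also fix a bump function $\zeta$ supported in a small ball missing all the hypersurfaces. Then $\int\zeta u_E\neq0$ on $\cK_k$.

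Apply Lemma \ref{L:cut} with $\zeta$ to a strongly fine optimal sequence, and then Proposition \ref{P:def} with $h=0$. We obtain $\ep>0$ and an optimal sequence such that
\begin{equation}\label{E:rel}
X_i=Y_i\cup-Y_i,\qquad\limsup_i\sup_{Y_i\cap-Y_i}P(f_i)\le\omega_k-\ep .
\end{equation}
Let $L_t$ be the least value of $\limsup_i\sup_{Y_i}F_t(f_i)$ over all fine sequences of $k$-sweepouts with subpolyhedra satisfying \eqref{E:rel}. Then $\omega_k\le L_t\le\omega_k+t\int h_0$. For small $t>0$ there is a pair $z_t$, good for $F_t$, with $F_t(z_t)=L_t$. If not, apply Proposition \ref{P:def} on $Y_i$, with $\ep_0=\ep/2$, to a strongly fine minimizing sequence. The maps are unchanged on $Y_i\cap-Y_i$, so they extend to sweepouts, and these contradict the definition of $L_t$.

\emph{Step 3: the contradiction.}
By Lemma \ref{L:rep}(ii), along a sequence $t\to0$ the pairs $z_t$ converge to some $(E,m|\Ga|)\in\cK_k$. As in Theorem \ref{T:K}, away from $\spt h_0$ and finitely many orbits they are smooth and minimal, and converge smoothly. We may assume that all $z_t$ are almost minimizing in the same tube $4B$ centered on $\Ga$. Let $z_t^*$ be given by Proposition \ref{P:rep} with $K=\overline{3B}$. Any limit of $z_t^*$ is a replacement of $(E,m|\Ga|)$, hence equals it. The convergence is smooth in $3B$ by (F2), and in $4B\setminus\overline B$ by Lemma \ref{L:rep}(i). By $(*)$, the sheets of $z_t^*$ coincide over $\Ga\cap(3B\setminus2B)$.

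Inside $3B$ the sheets are limits of consecutive sheets of boundaries. So they are ordered graphs $u_1\le\dots\le u_m$ whose mean curvatures are alternately $\pm th_0$, over a double cover if necessary. The function $w=u_2-u_1\ge0$ vanishes outside $2B$ and solves a linear elliptic equation
\[
\mathfrak Lw=\pm t\big(h_0(\cdot,u_1)+h_0(\cdot,u_2)\big),
\]
where $\mathfrak L$ is close to the Jacobi operator. If the sign is negative, the strong maximum principle gives $w\equiv0$. If it is positive, the maximum principle on domains of small measure gives the same, provided $r$ was chosen small. But the right side does not vanish at the center of $B$.
\end{proof}

\section{Min-max in cells}\label{S:cell}

\begin{definition}
A \emph{cell} is a $G$-component $\Omega$ of the complement in $M$ of finitely many disjoint FBMHs, such that every side adjacent to $\Omega$ is contracting. We write $a(\Omega)$ for the largest area of these sides. In particular $M$ is a cell, with $a(M)=0$.
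\end{definition}

We shall prove the following localized form of Theorem \ref{T:main}.

\begin{theorem}\label{T:cell}
Every cell contains FBMHs of arbitrarily large area.
\end{theorem}

Following Song \cite{Song} and Z.~Wang \cite{ZW}, attach to each side $\si$ of $\Omega$ the cylinder $\si\times[-j,0]$ with metric $g_0+\phi(x,0)^2dt^2$. Call the result $C_j$, and put $w_k=\lim_j\omega_k(C_j)$.

We also need smooth approximations. Put $t=s$ on the collars. Choose smooth functions $s_j(t)>0$ with $0<s_j'\le1$, equal to $t$ for $t\ge1/j$ and to a small multiple of $\exp t$ for $t\le-1$. On each collar and cylinder use the metric $g_{s_j(t)}+\phi(x,s_j(t))^2dt^2$. Its leaves satisfy
\begin{equation}\label{E:Hj}
0<\sH\le C\max\{t,1/j\},
\end{equation}
and the constant in \eqref{E:div} is independent of $j$. Round the corners at $t=-j$ invariantly, so that $\partial_t$ never points outward. This gives smooth manifolds $N_j$ with $C_{j-1}\subset N_j\subset C_j$. The new metrics differ from the old one by $o(1)$ uniformly, so $\omega_k(N_j)\to w_k$.

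\begin{lemma}\label{L:w}
With $a=a(\Omega)$, we have $w_{k+1}\ge w_k+a$ and $ka\le w_k\le ka+Ck^{1/3}$.
\end{lemma}
\begin{proof}
For the upper bound, use on $\Omega$ the restriction of the sweepout of $M$ from Lemma \ref{L:growth}. Place the cylinders over disjoint intervals of $\R$, and use on them the sets $\{p(t)>0\}$ with $\deg p\le k$.

Let $|\si|=a$. Suppose an invariant set of perimeter at most $a$ bisects $\si\times[-j-L,-j]$ for the product measure, and let $v(t)$ be the fraction of the slice it occupies. The relative isoperimetric inequality gives $\int\min\{v,1-v\}\,dt\le C$. So there are slices with $v\le C/L$ and with $v\ge1-C/L$. Projecting to $\si$ shows that the perimeter is at least $a-C/L$. Lemma \ref{L:cut} now gives $\omega_{k+1}(C_{j+L})\ge\omega_k(C_j)+a-C/L$.
\end{proof}

\begin{lemma}\label{L:conf}
Given $\Lambda'$, there is $\de'>0$ such that for large $j$ no FBMH of $N_j$ with area at most $\Lambda'$ meets $\{t\le\de'\}$. Each is therefore an FBMH of $M$ contained in $\Omega$.
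\end{lemma}
\begin{proof}
Suppose that $\Ga_j$ meets $\{t\le\de_j\}$ on the end of a side $\si$, where $\de_j\to0$. By Lemma \ref{L:flux}(i), $\Ga_j$ leaves the collar $\{t<\de\}$, so it meets every level in $[\de_j,\de)$. The geometry is uniformly bounded on $\{-j+1\le t\le-1\}$. Monotonicity therefore gives $t\ge-R$ on $\Ga_j$, with $R=R(\Lambda')$.

Let $V$ be a limit of the $\Ga_j$ in the open collar $\{0<t<\de\}$. Lemma \ref{L:flux}(ii), with $\chi=\min\{\tau,(2\tau-t)_+\}$, and \eqref{E:Hj} give $\int_{\{\tau<t<2\tau\}}e\,dV\le C\tau^2$. Hence
\[
\tau^{-1}\int_{\{\tau<t<2\tau\}}\sqrt e\,dV\le C\,\|V\|(\{\tau<t<2\tau\})^{1/2}\to0 .
\]
A cutoff argument shows that $V$, extended by zero, is stationary with free boundary in a smooth extension $\si\times(-\de,\de)$. Its support meets $\{t=0\}$. By monotonicity it has positive lower density at every point of its support, yet it has no mass on $\{t=0\}$. So its support misses a closed set $B$ consisting of one ball in each component of $\si\times\{0\}$.

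We finish with a barrier, as in Solomon--White \cite{SW}. Take $v_0$ on $\si$, equal to $\dist(\cdot,\partial\si)^2$ near $\partial\si$, with all its other critical points inside $B$. For large $K$ the function $v=\exp(Kv_0)$ satisfies $\Div(\phi^2\nabla v)\ge cKv$ off $B$, and $dv=0$ on $\partial\si$. For small $\ep$, the function $t-\ep v$ attains a negative minimum on $\spt\|V\|$ at a point $(x,t)$ with $x\notin B$ and $0\le t<\ep v(x)$. The level set through this point is orthogonal to $\partial\si\times(-\de,\de)$. Its mean curvature there is a positive multiple of
\[
\sH(x,t)-\ep\Div(\phi^2\nabla v)+O(\ep^2)\le\ep(C-cK)v+O(\ep^2)<0 .
\]
So the region above it, which contains $\spt\|V\|$, is strictly mean convex at that point. This contradicts (F1).
\end{proof}

\section{Cores and degenerate tops}\label{S:str}

\subsection{Minimizing between hypersurfaces}
Let $T$ be a finite disjoint union of FBMHs in $M$, and give each side $\si$ a label $\ell_\si\in\{0,1\}$. Put
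\[
\mathcal J(E)=P(E;M\setminus T)+\sum_\si\int_\si|{\rm tr}_\si1_E-\ell_\si| ,
\]
where the integral omits the outward normals of $\partial M$. This functional is a sum over the $G$-components of $M\setminus T$. We say that $E$ \emph{agrees} or \emph{disagrees} on $\si$ if $1_E=\ell_\si$ or $1_E=1-\ell_\si$, respectively, on a whole one-sided neighborhood of $\si$ in $M$. A side lying entirely outside $M$ is counted as agreeing.

\begin{lemma}\label{L:min}
The functional $\mathcal J$ has an invariant minimizer. Let $E$ be any invariant set that minimizes $\mathcal J$ in thin tubes. Then its boundary off $T$ is a finite union of FBMHs disjoint from $T$. On each side it agrees or disagrees, and it agrees on touching sides. If $E$ is a global minimizer, these FBMHs are stable, and a side on which $E$ disagrees belongs to a stable FBMH and is not expanding.
\end{lemma}
\begin{proof}
Fix $x\in T$ and a unit normal $\nu\in\si$ at $x$. Taking complements if necessary, assume $\ell_\si=1$. Let $M'$ be a small ball of $\widetilde M$ about $x$ if $-\nu$ is an outward normal of $\partial M$, and its intersection with $M$ otherwise. Let $D$ be the part of $M'$ behind $T$, and let $E'$ be the union of $D$ with the part of $E$ in front of $T$. The local contribution to $\mathcal J$ is the perimeter of $E'$ in $\interior M'$. So $\mathcal J$ is lower semicontinuous and submodular. Its largest minimizer is invariant, and the last statement of (F3) applies to it.

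A small piece of $T$ is area minimizing, in $\widetilde M$ or with free boundary as appropriate. Thus $P(D\cap Q)\ge P(D)$ in $M'$ for every compactly supported modification $Q$ of $E'$, and so
\[
P(Q)\ge P(Q\cup D)+P(Q\cap D)-P(D)\ge P(E').
\]
By (F3), $\partial E'$ is smooth and properly embedded in $M'$, and it lies in front of $T$. If $\nu$ is an outward normal of $\partial M$, then $x\notin\partial E'$, because a hypersurface orthogonal to $\partial M$ does not fit in the cusp between $T$ and $\partial M$. In the other cases, if $x\in\partial E'$, then $\partial E'=T$ near $x$ by the strong maximum principle or the Hopf lemma. Since $\si$ is $G$-connected, the alternative follows. For the last statement, compare with small graphs.
\end{proof}

\subsection{Flanks}
In the rest of this section, $\Omega$ is a cell such that
\begin{equation}\label{E:hyp}
\text{every FBMH in $\Omega$ has area at most $\Lambda$.}
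\end{equation}
Contracting collars contain no FBMH. So by Lemma \ref{L:cpt}, the stable FBMHs in $\Omega$ form a compact set $\cS(\Omega)$. Let $\cL\subset\cS(\Omega)$ be a maximal family of disjoint members. By maximality and Lemma \ref{L:cpt}, it is open and closed in $\cS(\Omega)$.

Call the $G$-components of $\Omega\setminus\bigcup\cL$ \emph{gaps}. Call a side of a member \emph{free} if other members do not accumulate on it. By Lemma \ref{L:chart}, a free side is contracting or descending. A side adjacent to a gap is free or is a side of $\Omega$. The \emph{flank} $W(\si)$ of a descending side $\si$ is the union of the gaps adjacent to $\si$. If $\si$ is touching, there may be none or infinitely many.

Only finitely many sides are adjacent to a given gap or flank. Otherwise they would include sides of a monotone sequence of leaves in one chart. A gap adjacent to the $i$-th leaf lies between the $(i-1)$-th and the $(i+1)$-th. For large $i$ it is then neither the given gap nor adjacent to $\si$.

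\begin{lemma}\label{L:flank}
The sides other than $\si$ adjacent to $W(\si)$ are contracting, and their total area is less than $|\si|$. Moreover $W(\si)$ contains no FBMH.
\end{lemma}
\begin{proof}
Assume $W(\si)\neq\emptyset$. Let $T$ consist of the hypersurfaces adjacent to it. Label $\si$ by $1$ and all other sides by $0$. Every invariant minimizer $E$ agrees on $\si$. By maximality of $\cL$ it has no boundary inside $W(\si)$, so it contains $W(\si)$. Thus it disagrees on the other adjacent sides. These are therefore not descending, and so are contracting. On $W(\si)$ the empty set costs at most $|\si|$ and is not a minimizer, which gives the inequality.

If $\Ga\subset W(\si)$ is an FBMH, add it to $T$ with labels $0$. Again $E$ contains every $G$-component of $W(\si)\setminus\Ga$ adjacent to $\si$, and one of these is adjacent to $\Ga$. So $E$ disagrees on a side of $\Ga$. Then $\Ga$ is stable, contradicting maximality.
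\end{proof}

\subsection{The dichotomy}
A connected component $\cP$ of $\cL$ is a point, an arc or a circle, and one-sided members occur only at its ends. We call it a \emph{plateau}. Its members have a common side area $b$, its \emph{height}. Its \emph{outer sides} are the sides of its end members that do not point into $\cP$. An outer side is \emph{accumulating} if it is not touching and, in its chart, $A\le b$ for small $s>0$ and there are critical points $s_i\downarrow0$ with $A(s_i)<b$.

\begin{definition}
A \emph{degenerate top} is a plateau whose outer sides are all accumulating or descending, at least one being accumulating. A cell $\Omega$ is a \emph{core} if each $\Ga\in\cS(\Omega)$ lies, for some $\cL$, in a plateau of height greater than $a(\Omega)$ whose outer sides are all descending, and which together with their flanks fills $\Omega$. This includes the case $\cS(\Omega)=\emptyset$.
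\end{definition}

\begin{proposition}\label{P:dich}
A cell satisfying \eqref{E:hyp} contains a core, or a cell with a degenerate top.
\end{proposition}
\begin{proof}
Suppose it contains neither. Then $\Omega$ is not a core. Choose $\Ga\in\cS(\Omega)$ violating the definition, and choose $\cL$ containing $\Ga$. A gap with no descending side would be a core, so every gap lies in a flank. Let $b$ be the largest side area in $\cL$, and let $\cP$ be a plateau of height $b$. By Lemma \ref{L:flank}, contracting sides adjacent to gaps have area less than $b$. Hence $a(\Omega)<b$, and the free outer sides of $\cP$ are descending.

Consider an outer side that is not free. Members of $\cL$ accumulate on it, and so do gaps, because $\cP$ is a component. These gaps contain no minimal leaf, so $A$ is strictly monotone across each of them. Therefore the side is accumulating, which we have excluded.

So $\cP$ and its flanks form a cell $\Omega_1$, and $\Omega_1\neq\Omega$ by the choice of $\Ga$. Repeating, we obtain cells $\Omega_1\supsetneq\Omega_2\supsetneq\cdots$, where $\Omega_i$ consists of a plateau $\cP_i$ and its flanks. Some hypersurface $S_i$ bounding $\Omega_{i+1}$ lies in $\Omega_i$. It is not a member of $\cP_i$, since it has a contracting side. It does not lie in a flank, by Lemma \ref{L:flank}. Hence it crosses some $\Ga_i\in\cP_i$. But it is disjoint from $\Ga_j$ for all $j>i$. By Lemma \ref{L:cpt}, the $\Ga_i$ are uniformly separated in the compact set $\cS(\Omega)$, which is impossible.
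\end{proof}

\begin{lemma}\label{L:core}
In a core, the stable FBMHs have only finitely many side areas. Two disjoint FBMHs in a core are both stable and have the same side area.
\end{lemma}
\begin{proof}
Descending sides carry no nearby minimal leaves in $M$. So the side area is locally constant on $\cS(\Omega)$, which proves the first statement.

Let $\Ga_1,\Ga_2\subset\Omega$ be disjoint. Label the sides of $\Ga_1$ by $1$, and those of $\Ga_2$ and of the hypersurfaces bounding $\Omega$ by $0$. Since $\Omega$ is $G$-connected, a minimizer has boundary in $\Omega\setminus(\Ga_1\cup\Ga_2)$ or disagrees on a side of some $\Ga_i$. Either way, some member of $\cS(\Omega)$ crosses neither $\Ga_1$ nor $\Ga_2$. Let $\cP$ be its plateau. If $\Ga_i\notin\cP$, the members crossing $\Ga_i$ and those disjoint from it partition $\cP$ into open sets. Then all members are disjoint from $\Ga_i$, so $\Ga_i$ lies in a flank. This is impossible, so $\Ga_1,\Ga_2\in\cP$.
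\end{proof}

\section{Proof of the main theorems}\label{S:proof}

By Proposition \ref{P:dich}, Theorem \ref{T:cell} follows from Propositions \ref{P:nocore} and \ref{P:notop} below.

\subsection{Cores}
\begin{proposition}\label{P:nocore}
No core satisfies \eqref{E:hyp}.
\end{proposition}
\begin{proof}
Suppose $\Omega$ does. Put $a=a(\Omega)$, and let $b_1,\dots,b_p>a$ be the side areas of Lemma \ref{L:core}. Fix $k$ with $w_k>\Lambda$. For large $j$, take the member of $\cK_k$ in $N_j$ given by Theorem \ref{T:mult}. Its components lie in $\Omega$ by Lemma \ref{L:conf}. If there is only one, its multiplicity is at least $2$, so it is stable. If there are several, Lemma \ref{L:core} applies. One-sided components have even multiplicity, so in both cases $\omega_k(N_j)$ is a multiple of some $b_i$. Therefore
\begin{equation}\label{E:lat}
w_k\in\textstyle\bigcup_ib_i\N\qquad\text{for all large }k .
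\end{equation}
In particular $p\ge1$.

\emph{Case 1: $a>0$.} We use the arithmetic argument of \cite{Song}. Put $b=\min b_i$ and $\ep=(b-a)/4$. By recurrence of linear flows on a torus, every interval of some fixed length contains a number $x$ within $\ep$ of all the lattices $b_i\mZ$. For large such $x$, no $w_k$ lies in $(x+\ep,x+b-\ep)$, an interval of length $a+2\ep$. All increments of $w_k$ are at least $a$, so $\liminf w_k/k>a$. This contradicts Lemma \ref{L:w}.

\emph{Case 2: $\Omega=M$.} We use Lusternik--Schnirelmann theory as in \cite{MN} to show that at most $C\omega$ widths can equal a given $\omega>\Lambda$. Choose $\zeta_1,\dots,\zeta_{m_0}$ so that the functions $\int\zeta_\alpha u_E$ have no common zero on $\{P\le\Lambda\}$. Let $a_0>0$ be the least area in $\cS(M)$, and put $m_1=\lfloor\omega/a_0\rfloor+1$. Finitely many charts cover $\cS(M)$, so each orbit lies on finitely many of its members. We can thus choose $m_1$ orbits inductively so that no member contains two of them. By compactness, there are thin tubes about them such that no member meets two tubes. Add to the list of the $\zeta_\alpha$ a bump function in each tube, and put $m=m_0+m_1$.

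Suppose $\omega_k=\omega_{k+m}=\omega$, and let $(E,V)\in\cK_{k+m}$. If $V$ has one component, then $P(E)\le\Lambda$. Otherwise it consists of fewer than $m_1$ stable components, and misses one of the tubes. In both cases some $\int\zeta_\alpha u_E\neq0$. Lemma \ref{L:cut} and Proposition \ref{P:def}, applied to an optimal sequence of $(k+m)$-sweepouts, then give $\omega_k<\omega$, a contradiction.

With \eqref{E:lat} this yields $k\le C\omega_k^2$ for large $k$, contradicting Lemma \ref{L:growth}.
\end{proof}

\subsection{Degenerate tops}
We need an integrality estimate, proved in Appendix \ref{A:int}.

\begin{lemma}\label{L:int}
Let $\Sigma$ be a compact connected Riemannian manifold with boundary. Let $m\in L^1(\Sigma)$ be integer valued, and let $\mu$ be a finite measure with $|\int m\Div Z|\le\int(|Z|+|\nabla Z|)\,d\mu$ for all smooth $Z$ tangent to $\partial\Sigma$. Then the mean of $m$ is within $C\mu(\Sigma)$ of an integer. The constant is uniform over smoothly compact families of metrics.
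\end{lemma}

\begin{proposition}\label{P:notop}
No cell satisfying \eqref{E:hyp} has a degenerate top.
\end{proposition}
\begin{proof}
Let $\cP$ be a degenerate top of height $b$. The charts of its members fit together into a slab $\Sigma\times(s_1-\de,s_2+\de)$, in which $\cP$ corresponds to $[s_1,s_2]$. In it, $\sH$ has the sign of $A'$ and $|\sH|+|\nabla_x\sH|\le C|A'|$. Let the left end be accumulating. The right end is accumulating, or is descending with a flank $W$. If $\cP$ ends in a one-sided member, we take the slab to be the double cover of a neighborhood of $\cP$, so that both of its ends are accumulating. All derivatives of $A$ vanish at $s_1$, and hence on $[s_1,s_2]$.

Put $\theta=1/(12n)$ and let $\kappa>0$ be small. The constants $c,C>0$ below are independent of $\kappa$.

\emph{Choice of a cell.} Divide the $s$-interval into pieces of length $l$. On a piece containing at least $q$ critical points, $A$ oscillates by at most $C_ql^q$. Every other piece has fewer than $q$ critical values. Taking $q$ large, we cover the critical values by $C\kappa^{-\theta/2}$ intervals of length $\kappa^2$, as in \cite{Yom}. So some interval $[v,v+\kappa^{1+\theta}]\subset[b-2\kappa,b-\kappa]$ contains no critical value.

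From each accumulating end, move outward until $A$ first equals $v$, and then on to the next critical point. These points tend to the ends of $\cP$ as $\kappa\to0$, and the sides of their leaves facing $\cP$ are contracting. The region they enclose around $\cP$, together with $W$ if present, is a cell $\Omega'$ satisfying \eqref{E:hyp}. The other sides of $W$ have a fixed total area less than $b$. So for small $\kappa$, the number $a=a(\Omega')$ is the area of one of the new leaves. We may assume it is the left one, $s=s_-$. Put
\[
\ga=b-a,\qquad r=\ga^{1/(2n)} .
\]
Then $\ga\to0$ as $\kappa\to0$. Let $s'\le s''$ be the first and last minimal leaves contained in $\Omega'$. Since $\ga\le(v-a)+2\kappa$, we have
\begin{equation}\label{E:gap}
a+c\ga^{1+\theta}\le A\le a+\ga\qquad\text{on }[s',s''] .
\end{equation}
On $[s_-,s'']$ we have $0\le b-A\le\ga$. Extend $b-A$ by zero from $[s_-,s_1]$ and from $[s_2,s'']$ to half-lines. The Landau--Kolmogorov interpolation inequality gives $|A^{(i)}|\le C\ga^{1-\theta}$ on $[s_-,s'']$ for $1\le i\le2n$. By Taylor's formula,
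\begin{equation}\label{E:H}
|\sH|+|\nabla_x\sH|\le C\ga^{1-\theta}\qquad\text{for }s_-\le s\le s''+2r .
\end{equation}

\begin{claim}\label{C:quant}
For each FBMH $\Ga\subset\Omega'$ there is $J\in\frac12\N$ with $J(a+c\ga^{1+\theta})\le|\Ga|\le J(a+2\ga)$.
\end{claim}

In the one-sided case we argue with the $G$-components of the lift of $\Ga$, which accounts for the factor $\frac12$. Neither the outer collars nor $W$ contain an FBMH. So $\Ga$ meets a level $s_0\in[s',s'']$.

In $\{s\le s''+2r\}$, the boundary of $M$ consists of the lateral part $\partial\Sigma\times I$ and, if the right end is touching, an upper part $\partial^+$. The upper part is a graph $s=s_2+f(x)$ near the touching set, with $f\ge0$ and therefore $|\nabla f|\le C\sqrt f\le C\sqrt r$. On it $\langle\partial_s,\eta\rangle\ge c$, and the horizontal part of $\eta$ is $O(\sqrt r)$. Apply Lemma \ref{L:flux}(ii), with $\chi$ decreasing linearly from $1$ at $s_0-r$ to $0$ at $s_0+2r$. By \eqref{E:H}, the set $\Ga_r=\Ga\cap\{|s-s_0|\le r\}$ satisfies
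\begin{equation}\label{E:tilt}
\int_{\Ga_r}e\le Cr\ga^{1-\theta},\qquad\mathcal H^{n-1}(\partial\Ga\cap\partial^+\cap\Ga_r)\le C\ga^{1-\theta}.
\end{equation}

We show that $\Ga=\Ga_r$. The inequality of Michael--Simon \cite{MS} gives $\|u\|_{n/(n-1)}\le C\int_\Ga(|\nabla u|+|u|)$. Here the boundary term has been absorbed using the first variation formula for an extension of the normal of $\partial M$. Hence $\|u\|_{n/(n-1)}\le C\int|\nabla u|$ whenever $\{u\ne0\}$ has area at most a fixed $c_1>0$. If $\Ga\neq\Ga_r$, then $\Ga_r$ meets all levels of an interval of length $r$. Divide this interval into $\lceil2\Lambda/c_1\rceil$ equal parts. One part carries area at most $c_1$. Let $u$ be the tent function of $s$ on it, of height $1$. By monotonicity, $u\ge\frac12$ on a set of area at least $cr^n$. So
\[
r^{n-1}\le Cr^{-1}\Big(\int_{\Ga_r}e\Big)^{1/2}.
\]
With \eqref{E:tilt} this gives $\ga=r^{2n}\le C\ga^{1+1/(2n)-\theta}$, which is false for small $\ga$.

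Now project $\Ga$ to $(\Sigma,g_{s_0})$, and let $m(x)$ be the number of preimages of $x$. The Jacobian of the projection is $1+O(e+r\ga^{1-\theta})$. By \eqref{E:tilt}, the image of the area measure differs from $m\,dv_{g_{s_0}}$ by at most $Cr\ga^{1-\theta}$ in total variation. Let $Z$ be a vector field on $\Sigma$ tangent to $\partial\Sigma$, extended independently of $s$. The Lie derivative of the metric along $Z$ again has no mixed terms. With \eqref{E:H} this gives
\[
\Div_\Ga Z=\Div_{g_{s_0}}Z+O(e+r\ga^{1-\theta})(|Z|+|\nabla Z|).
\]
Also $|\int_\Ga\Div_\Ga Z|\le C\sqrt r\int_{\partial\Ga\cap\partial^+}|Z|$. So Lemma \ref{L:int} applies on each component of $\Sigma$, with $\mu(\Sigma)\le C\sqrt r\,\ga^{1-\theta}=C\ga^{1+2\theta}$. The components are permuted by $G$, so the means are equal. We conclude that
\[
\big||\Ga|-JA(s_0)\big|\le C\ga^{1+2\theta}
\]
for an integer $J$, which is positive by monotonicity. Claim \ref{C:quant} now follows from \eqref{E:gap}.

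Let $w_k$ be the widths associated with $\Omega'$, and put $k=\lfloor\ga^{-3/4}\rfloor$. By Theorem \ref{T:K}, Lemma \ref{L:conf} and Claim \ref{C:quant}, for large $j$ there is $J\in\frac12\N$ with
\[
J(a+c\ga^{1+\theta})\le\omega_k(N_j)\le J(a+2\ga).
\]
Since $w_k\ge ka$ and $k\ga$ is small, $J>k-\frac12$. Therefore $J\ge k$, and
\begin{equation}\label{E:low}
w_k\ge ka+c\ga^{1/4+\theta}.
\end{equation}

\begin{claim}\label{C:up}
$w_k\le ka+C\ga^{1/2}$.
\end{claim}

Fix $j\ge2$. We first build a path $D_\tau$, $0\le\tau\le1$, of invariant subsets of $C_j$, with $D_0=\emptyset$ and $D_\tau=C_j$ for $\tau\ge\frac12$. It will be $L^1$-continuous except for finitely many arbitrarily small jumps. It fills the left cylinder and then the slab, leaf by leaf. If the right end is accumulating, it continues in this way through the right cylinder. In the one-sided case it stops at the one-sided member.

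If the right end is expanding, the path continues to a fixed leaf of the collar. If it is touching, then after $s=s_2$ we add the part of $M$ lying above a growing tube in $\Sigma$ about a touching orbit. Let this orbit have codimension $q'$ in $\Sigma$. Since $f=O(\varrho^2)$ on the tube of radius $\varrho$, the perimeter is at most $b-c\varrho^{q'}+C\varrho^{q'+1}$. In both cases we reach a set $D_*$ with $P(D_*)\le b-c<a$.

From $D_*$, consider chains with small steps that change the set only in $W$ and keep $P\le P(D_*)$. Their endpoints form a compact set, on which we minimize $P$. On $W$, the minimizer minimizes in thin tubes the functional $\mathcal J$ from the proof of Lemma \ref{L:flank}. By Lemma \ref{L:min} it agrees on the descending side, because its perimeter is less than $b$. It has no boundary inside $W$, because $W$ contains no FBMH. So it contains $W$. The path follows a chain to this set and then fills the remaining cylinders, whose cross-sections have total area less than $a$.

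Let $B_\rho\subset\Sigma$ be the tubes about a fixed interior orbit, of codimension $q\ge2$, away from the tube used in the touching case. Let $I$ be the compact interval of parameters from the leaf $s_-$ to the moment when the bound on the perimeter drops to $a$ for good. Let $I^+\supset I$ be a slightly larger open interval. Let $R_\rho$ be the closed column over $B_\rho$ through the leaves passed during $I^+$. For $\rho$ at most a fixed $\rho_0$,
\begin{equation}\label{E:col}
P(D_\tau;C_j\setminus R_\rho)\le a+\ga1_I(\tau)-c\rho^q1_{I^+}(\tau),\qquad P(R_\rho)\le C\rho^{q-1}\le a/2 .
\end{equation}

Identify $S^k$ with the unit sphere in the polynomials of degree at most $k$. For $p\in S^k$, take the symmetric difference of the $D_\tau$ over the roots $\tau\in(0,1)$ of $p$, counted with multiplicity. Replace it by its complement if $p>0$ just to the left of $1$, and call the result $E_p$. This is a $k$-sweepout of arbitrarily small local oscillation.

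We open a hole when many roots lie in $I$. Choose a continuous compactly supported $\xi:\mathbb C\to[0,1]$, equal to $1$ on $I$ and to $0$ on $\R\setminus I^+$. Let $\nu(p)$ be the sum of $\xi$ over the complex roots of $p$. This is continuous in $p$. Choose $\ep_k>0$ such that $|p(1)|\ge\ep_k$ whenever $p$ has $k$ roots in $[0,\frac12]$. Put $\nu_0=\ga^{-1/2}$ and
\[
\rho(p)=\rho_0\min\{1,|p(1)|/\ep_k\}\,\min\{1,(\nu(p)/\nu_0-1)_+\}.
\]
Let $E'_p=E_p\cup R_{\rho(p)}$ if $p(1)>0$, and $E'_p=E_p\setminus R_{\rho(p)}$ otherwise. Since $\rho$ is even and continuous, and vanishes where $p(1)=0$, this is again a $k$-sweepout of arbitrarily small local oscillation.

If $p$ has fewer than $k$ roots in $(0,\frac12)$, then $P(E'_p)\le(k-1)(a+\ga)+a/2\le ka$. Otherwise all roots are real, and \eqref{E:col} gives
\[
P(E_p')-ka\le\ga\nu-c\nu\rho^q+C\rho^{q-1}.
\]
If $\nu\le\nu_0$, then $\rho=0$ and the right side is at most $\ga^{1/2}$. If $\nu_0\le\nu\le2\nu_0$, it is at most $2\ga^{1/2}+C\nu_0^{1-q}\le C\ga^{1/2}$. If $\nu\ge2\nu_0$, then $\rho=\rho_0$ and it is negative. The bounds do not depend on $j$, so Claim \ref{C:up} follows.

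Since $\frac14+\theta<\frac12$, Claim \ref{C:up} contradicts \eqref{E:low} for small $\kappa$.
\end{proof}

\subsection{Conclusion}
Theorem \ref{T:cell} is now proved, and Theorem \ref{T:main} is the case $\Omega=M$.

\begin{proof}[Proof of Theorem \ref{T:bdry}]
Replace $B$ by $G\cdot B$. Mean curvature flow for a short time foliates a collar of $B$ by strictly mean convex invariant hypersurfaces. An FBMH disjoint from $B$ does not enter this collar. Fix a leaf $B'$ and let $\si$ be its inner side. Lemma \ref{L:min} remains true with $B'$ added to $T$ and $\ell_\si=1$. Indeed the foliation gives the inequality $P(D\cap Q)\ge P(D)$, and minimizers agree on $\si$ by the maximum principle.

Let $\cL$ be a maximal disjoint family of stable FBMHs that miss $B$ and have area at most $2|B|$. It is compact by Lemma \ref{L:cpt}. Let $W$ be the $G$-component of $M\setminus(B'\cup\bigcup\cL)$ adjacent to $\si$. The proof of Lemma \ref{L:flank} applies to $W$. For every hypersurface or side produced there by minimizing has area at most $|B'|\le|B|$, so it and its nearby leaves respect the bound $2|B|$. Hence the other sides of $W$ are contracting, and $W$ contains no FBMH.

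So the $G$-component $\Omega$ of $M\setminus\bigcup\cL$ containing $B$ is a cell, and every FBMH in $\Omega$ meets $B$. As $B$ is mean convex and not minimal, the strong maximum principle shows that an FBMH can meet $B$ only along its own boundary. Apply Theorem \ref{T:cell} to $\Omega$. The same use of the maximum principle gives the statement about properness.
\end{proof}

\appendix

\section{Proof of Lemma \ref{L:conv}}\label{A:conv}

We use two operations on pairs.

\emph{Cut and paste.} Let $(E,V_0)$ and $(E,V_1)$ be pairs, and let $U$ be an open invariant set whose relative boundary is null for both varifolds. Then $(E,V_0\llcorner U+V_1\llcorner(N\setminus U))$ is a pair. Indeed, glue approximating sets along level sets of $\dist(\cdot,U)$ that tend slowly to $\partial U$. By the coarea formula, the levels can be chosen so that the added perimeter tends to zero.

\emph{Adding mass.} Let $\mathcal D$ be the closed convex cone generated by the $G$-averages of Dirac masses at $(x,S)$, where $x$ is an interior point on a principal orbit and the hyperplane $S$ contains the tangent space of the orbit. Each positive multiple of a generator is a limit of boundaries of invariant sets shrinking to the orbit: use many thin parallel coins in the orbit space. Elements of $\cC$ have no perimeter on an orbit. Taking symmetric differences therefore shows that $(E,V+W)$ is a pair whenever $(E,V)$ is one and $W\in\mathcal D$.

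A smooth invariant boundary has an invariant normal, so almost all its points are principal in $N$, and its varifold lies in $\mathcal D$. By approximation, $\mathcal D$ contains the varifold of every pair. It also contains the restrictions of these to invariant Borel sets.

Now write $V_i=V_i'+V_i''$, where $V_i''$ is the part carried by orbits of positive mass. Pasting $(E,|\partial E|)$ into thin tubes about these orbits and passing to the limit shows that $(E,V_i')$ is a pair. The $V_i'$ have no atoms on $N/G$. Given $t\in[0,1]$, Lyapunov's convexity theorem and regularity of measures provide open invariant sets $U_j$ with null boundaries such that $V_i'\llcorner U_j\to tV_i'$ for $i=0,1$. So $(E,tV_0'+(1-t)V_1')$ is a pair. Finally add $tV_0''+(1-t)V_1''\in\mathcal D$. \qed

\section{Proof of Lemma \ref{L:gen}}\label{A:gen}

We follow White \cite{Wh} and \cite{SWZ}. Consider invariant metrics on $\widetilde N$, and invariant minimal hypersurfaces of $\widetilde N$ that meet $\partial N$ orthogonally along their boundary. Near a given FBMH $\Ga$, these hypersurfaces are the zeros of a Fredholm map of index zero on invariant normal fields. Its cokernel is the space of invariant Jacobi fields.

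For such a field $Y$, the function $f_Y(\exp v)=\langle v,Y\rangle$, cut off away from $\Ga$, is invariant and has normal gradient $Y$. So the conformal changes $\exp(2f_Y)g$ make the map a submersion. By Sard's theorem and elliptic estimates, for an open dense set of nearby metrics all solutions in a fixed closed neighborhood of $\Ga$ are nondegenerate. Countably many such neighborhoods suffice. Hence for generic metrics no FBMH has a nonzero invariant Jacobi field.

The nondegenerate solutions lie on countably many continuous branches $g\mapsto\Ga(g)$, each defined on an open set of metrics. Suppose $\Ga(g)\subset N$ touches $\partial N$ along an orbit in its interior. Pull $g$ back by an equivariant diffeomorphism of $\widetilde N$ that is close to the identity and supported near this orbit, chosen so that the corresponding solution leaves $N$. It then leaves $N$ for an open set of metrics. So on each branch, touching occurs only for a nowhere dense set of metrics, and Baire's theorem finishes the proof. \qed

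\section{Proof of Lemma \ref{L:int}}\label{A:int}

By the Hahn--Banach theorem, $\int m\Div Z=\int\langle\nabla Z,dT\rangle+\int\langle Z,dT'\rangle$ for measures $T,T'$ of mass at most $C\mu(\Sigma)$. Choose coordinates on an interior ball $B_3$ in which the volume form is Euclidean, and a cutoff $\xi$ equal to $1$ on $B_2$. For $\psi\in C_c^\infty(B_1)$, let $u$ be its Newtonian potential. Then $\Div(\xi Du)=\psi+f$ with $\|f\|_{C^2}\le C\|\psi\|_{L^1}$.

Write bars for means over $\Sigma$. Solving a Neumann problem gives a field $Z'$ tangent to $\partial\Sigma$, with $\Div Z'=f-\bar f$ and $\|Z'\|_{C^1}\le C\|\psi\|_{L^1}$. The field $Z=\xi Du-Z'$ has divergence $\psi-\bar\psi$. Therefore
\[
\int(m-\bar m)\psi=\int\langle D^2u,dT_1\rangle+\int\langle Du,dT_2\rangle+O\big(\mu(\Sigma)\|\psi\|_{L^1}\big),
\]
where $T_1,T_2$ have mass at most $C\mu(\Sigma)$. So on $B_1$, the function $m-\bar m$ is a sum of second order Riesz transforms of $T_1$ and a function of $L^1$-norm at most $C\mu(\Sigma)$. Mollify, apply the Calder\'on--Zygmund weak $(1,1)$ inequality, and pass to the limit. This gives
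\[
\vol\{x\in B_{1/2}:|m-\bar m|>\tau\}\le C\mu(\Sigma)/\tau\qquad\text{for all }\tau>0 .
\]
Hence $|m(x)-\bar m|\le C\mu(\Sigma)$ at some point $x$, and $m(x)$ is an integer. \qed

\end{document}
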